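# Short proofs of the bounds on Abelian, parameterized and order-preserving squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kociumaka, Radoszewski, Rytter and Waleń bounded the number of Abelian, parameterized and order-preserving squares in a word. We give short, self-contained proofs of all three of their main results. The only outside tools are the Cauchy–Schwarz and Hölder inequalities. We also give a direct proof, with no periodicity lemma, of the later bound $\sigma n$ of Hamai et al. for parameterized squares.

## 1. The theorem and its background

Let $\Sigma$ be an ordered alphabet of size $\sigma$. Positions in a word start at $0$, and $w[i,j)$ denotes the factor $w[i]\cdots w[j-1]$. The *Parikh vector* of a word lists the number of occurrences of each letter. Two words $u,v$ are

- *Abelian equivalent* if they have the same Parikh vector;
- *parameterized equivalent* if $v=f(u)$ for a permutation $f$ of $\Sigma$, applied letter by letter;
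- *order-preserving equivalent* if $v=f(u)$ for an increasing bijection $f$ from the letters of $u$ to the letters of $v$.

For each relation, a *square* is a nonempty word $uv$ with $u$ equivalent to $v$. It is *ordinary* if $u=v$. Let $SQ(n,\sigma)$ be the maximum number of distinct square factors of a word in $\Sigma^n$. Let $SQ'(n,\sigma)$ be the maximum number of equivalence classes of such factors. A subscript indicates the relation.

**Theorem 1.** Let $n\ge1$.

1. For $\sigma\ge2$, $\;SQ'_{\rm Abel}(n,\sigma)=\Omega(n^{3/2})$ and $SQ'_{\rm Abel}(n,\sigma)\le(n-1)^{11/6}$. Also $SQ_{\rm Abel}(n,\sigma)=\Theta(n^2)$.
2. $SQ'_{\rm param}(n,\sigma)\le 2\,\sigma!\,n$ and $SQ_{\rm param}(n,\sigma)\le 2(\sigma!)^2n$.
3. $SQ'_{\rm op}(n,\sigma)\le SQ_{\rm op}(n,\sigma)\le\left(\binom\sigma2+1\right)n$.

These are the main results of [1], where part 3 has $11/6$ in place of $1$. The word $0^n$ shows that the quantities in parts 2 and 3 are $\Theta(n)$ for fixed $\sigma$.

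### Previously known results and proofs

*Abelian squares.* The lower bound in [1] first locates a family of balanced squares and then perturbs each of them. The upper bound is deduced from the sums–differences theorem of Katz and Tao [2]. Their proof counts chains of four pairs of edges in a graph. It relies on a chain-counting lemma, proved by induction, a popularity argument and the tensor power trick. There is also an entropy version, which uses conditional copies (see [3]).

In 2026 the Katz–Tao exponent was lowered by Tomar (as reported in [3]), and then to $1.82634\ldots$ by Farnamfar [3], using computer-checked entropy certificates. The reduction in [1] transfers these exponents to Abelian squares. We do not reprove these improvements.

*Parameterized squares.* The proof in [1] constructs $\sigma!$ encodings of the word and proves three lemmas about them. It then applies the theorem of Fraenkel and Simpson [4] that at most two ordinary squares have their last occurrence at one position. Ilie [5] gave a short proof of that theorem. Hamai et al. [6] proved $SQ'_{\rm param}(n,\sigma)<\sigma n$, which is optimal up to a constant factor. Their proof uses a parameterized Fine–Wilf theorem and further lemmas on extending and gluing periods.

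*Order-preserving squares.* The proof in [1] relies on the bound $11n/6$ for ordinary squares of Deza, Franek and Thierry [7]. Substituting the bound $n$ of Brlek and Li [8] gives part 3 as stated here. Gawrychowski, Ghazawi and Landau [9] showed that the correct order of $SQ_{\rm op}$ is $\sigma n$.

### What is new

The contribution is the proofs.

- **Abelian lower bound (§2).** A new word has an alternating middle part in which the cut can move freely. One formula then lists all the required squares, and no perturbation step is needed.
- **Abelian upper bound (§3).** We keep the algebraic identity of Katz and Tao, but need neither their chains nor the chain-counting lemma. Three elementary counts and one application of Hölder's inequality give the exact bound.
- **Parameterized squares (§4).** We group the squares by their permutation. A one-line induction then replaces both the encodings and the appeal to Fraenkel and Simpson.
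- **Order-preserving squares (§5).** We keep the pairs-of-letters argument of [1]. An observation about the first run of letters removes the need for [7] or [8].
- **The bound $\sigma n$ (§6).** An extension of the induction in §4 proves the upper bound of [6]. This section is not needed for Theorem 1.

## 2. Abelian squares: lower bounds

For $k\ge1$ put
$$X=0^{2k}1^{2k},\qquad Y=1^{2k+2}0^{2k+2},\qquad w_k=X^k\,(01)^{2k^2}\,Y^k .$$
Let $0\le h,i,j<k$ and $t=(k+1)j-ki$, so that $|t|\le k^2$. Then
$$1^hX^i(01)^{k^2+t}\;\cdot\;(01)^{k^2-t}Y^j1^h$$
is a factor of $w_k$. Each side of the dot has $\ell=k^2+ki+(k+1)j$ zeros and $\ell+h$ ones, so this factor is an Abelian square.

Its Parikh vector determines $h$ and $\ell$, hence $j=\ell\bmod k$, and hence $i$. So $w_k$ contains $k^3$ inequivalent Abelian squares. Its length is $12k^2+4k$. Taking the largest $k$ with $|w_k|\le n$ and padding gives $SQ'_{\rm Abel}(n,\sigma)=\Omega(n^{3/2})$. ∎

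For $SQ_{\rm Abel}$ we use essentially the example of [1]. The word $0^k10^k10^k$ has $\Omega(k^2)$ distinct factors $0^i10^k10^j$ with $0\le i,j\le k$ and $i+j+k$ even. Since $|i-j|\le k$, each half of such a factor contains exactly one $1$, so it is an Abelian square. A word of length $n$ has $O(n^2)$ factors, so $SQ_{\rm Abel}(n,\sigma)=\Theta(n^2)$. ∎

## 3. Abelian squares: the upper bound

Let $w$ have length $n\ge2$, and let $P_i$ be the Parikh vector of $w[0,i)$. The sets
$$A=\{P_0,\dots,P_{n-2}\},\qquad B=\{P_2,\dots,P_n\},\qquad C=\{2P_1,\dots,2P_{n-1}\}$$
each have $N=n-1$ elements.

Choose one occurrence $w[i,j)$ from each class of Abelian squares, and let $G\subseteq A\times B$ be the set of the corresponding pairs $(P_i,P_j)$. We must show that $|G|\le N^{11/6}$. For $(a,b)\in G$:

- $a+b\in C$, because $P_i+P_j=2P_{(i+j)/2}$;
- $a-b$ determines $(a,b)$, because we chose one occurrence per class.

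A *fork* is a triple $v=(a,b,b')$ with $(a,b),(a,b')\in G$. We allow $b=b'$. Let $V$ be the set of forks. Then $|V|$ is the sum of the squared degrees of the elements of $A$, so Cauchy–Schwarz gives $|G|^2\le N|V|$.

Attach two positive integers to each fork $v=(a,b,b')$:
$$r(v)=\#\{(x,y):\ (x,y,b')\in V,\ x+y=a+b\},$$
$$s(v)=\#\{(z,z')\in B^2:\ z-z'=b-b'\}.$$

**(i) $\sum_v 1/r(v)\le N^2$.** Group the forks by $(a+b,\,b')\in C\times B$. The group of $v$ has exactly $r(v)$ members, so each nonempty group contributes $1$.

**(ii) $\sum_v 1/s(v)\le N^2$.** Group the forks by $(a+b,\,a+b')\in C^2$. Within a group, $b-b'$ is constant and a fork is determined by $(b,b')$. So the group of $v$ has at most $s(v)$ members, and each group contributes at most $1$.

**(iii) $\sum_v r(v)s(v)\le N^4$.** The sum counts the tuples $(a,b,b',x,y,z,z')$ in the definitions above. Such a tuple is determined by $(a,y,z,z')\in A\times B^3$. Indeed, as in [2], the identity
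$$x-b'=a-y+z-z'$$
determines the pair $(x,b')\in G$, and then $b=b'+z-z'$.

By Hölder's inequality,
$$|V|^3=\Bigl(\sum_v\bigl(\tfrac1{r}\cdot\tfrac1{s}\cdot rs\bigr)^{1/3}\Bigr)^3\le\Bigl(\sum_v\frac1r\Bigr)\Bigl(\sum_v\frac1s\Bigr)\Bigl(\sum_v rs\Bigr)\le N^8 .$$
Hence $|G|^6\le N^3|V|^3\le N^{11}$. This completes part 1. ∎

## 4. Parameterized squares

For a permutation $f$ of $\Sigma$, an *$f$-square* is a nonempty word $uf(u)$. For $f=\mathrm{id}$, the next lemma is the theorem of Fraenkel and Simpson [4].

**Lemma 2.** If three distinct prefixes of $w$ are $f$-squares, then the shortest of them, or its image under $f$, occurs in $w$ at a positive position.

*Proof.* Let the half-lengths be $p<q<r$, and put $u=w[0,p)$. If $r\ge2p$, then $w[r,r+2p)=f(w[0,2p))$ and we are done. Otherwise put $d=q-p$ and $e=r-q$, so that $d+e<p$.

For $d\le y<p$, the two shortest squares give $f(w[y])=w[y+p]=f(w[y-d])$. The same argument applies to the two longest squares. Thus
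$$w[y]=w[y-d]\quad(d\le y<p),\qquad\qquad w[y]=w[y-e]\quad(e\le y<q).$$
The first identity extends to $p\le y<q$ by induction on $y$. Indeed $y>d+e$, so
$$w[y]=w[y-e]=w[y-e-d]=w[y-d].$$
Hence $w[d,q)=u$. The middle square gives $w[q,q+p)=f(u)$. So $uf(u)$ occurs at position $d$. ∎

*Proof of part 2.* Charge each class of parameterized squares to the last position at which one of its members starts. Apply Lemma 2 to the suffix starting at any one position. For each of the $\sigma!$ permutations $f$, at most two of the classes charged there are represented by an $f$-square prefix of this suffix. So there are at most $2\,\sigma!\,n$ classes. Each class contains at most $\sigma!$ words. ∎

## 5. Order-preserving squares

Call a prefix of $w$ *unique* if it has no other occurrence in $w$. By charging each square to its last occurrence, it suffices to show that any word $w$ has at most $\binom\sigma2+1$ unique prefixes that are order-preserving squares. By Lemma 2 with $f=\mathrm{id}$, at most two of them are ordinary.

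Let $uv$, with $v=f(u)$, be one that is not ordinary. An increasing bijection of a finite set onto itself is the identity, so $v$ contains a letter $c$ absent from $u$. As in [1], choose such a $c$ and label the square with the pair $\{f^{-1}(c),c\}$. The first occurrences in $w$ of these two letters are exactly $|u|$ apart, so the label determines the square. Hence there are at most $\binom\sigma2$ non-ordinary squares.

It remains to save $1$. If $w$ is a power of one letter, its only unique prefix is $w$, and we are done. Otherwise $w$ begins with $a^jb$, where $j\ge1$ and $b\ne a$.

- If the label $\{a,b\}$ is unused, the total is at most $\binom\sigma2-1+2$.
- If it is used, its square has half-length $j$, so $a^jb^j$ is a unique prefix. Any ordinary square prefix $uu$ then has $|u|<2j$. Since $w[|u|]=a$, in fact $|u|<j$, so $uu$ is a power of $a$. The only power of $a$ that can be a unique prefix is $a^j$. So the total is at most $\binom\sigma2+1$.

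This proves part 3 and completes the proof of Theorem 1. ∎

## 6. The bound $\sigma n$ for parameterized squares

The induction in Lemma 2 steps back by $d$ and by $e$ in either order. When the squares have different permutations, we need the two steps to commute at just one letter. For this we borrow from [6] the observation that a commutator is an even permutation, and so cannot be a transposition.

**Theorem 3** (Hamai et al. [6]). Let $\sigma\ge2$. If $\sigma+1$ distinct prefixes of $w$ are parameterized squares, then a word equivalent to the shortest occurs in $w$ at a positive position. Consequently $SQ'_{\rm param}(n,\sigma)\le\sigma(n-1)$.

*Proof.* Let the half-lengths be $p_0<\dots<p_\sigma$, with permutations $f_0,\dots,f_\sigma$. As in Lemma 2, we may assume $p_\sigma<2p_0$.

Call $e\ge1$ a *shift* on an interval $I\subseteq[e,|w|)$ if some permutation $h$ satisfies $w[z]=h(w[z-e])$ for all $z\in I$. Each $p_i$ is a shift on $[p_i,2p_i)$. Each gap $e=p_{i+1}-p_i$ is a shift on $[e,p_i)$, because on that interval
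$$f_i(w[z])=w[z+p_i]=f_{i+1}(w[z-e]).$$

Let $d$ be the smallest gap. Then some permutation $g$ satisfies
$$w[y]=g(w[y-d])\tag{$*$}$$
for $d\le y<p_0$. We extend $(*)$ to $p_0\le y<2p_0+d$ by induction on $y$. This gives $w[d,2p_0+d)=g(w[0,2p_0))$, as required.

Put $L=(\sigma-1)d$, so that $L\le p_{\sigma-1}-p_0$ and $L\le p_\sigma-p_1$. Together with $p_\sigma<2p_0$, these inequalities show that there is a shift $e$ on $[y-L,y]$:

| range of $y$ | shift $e$ | interval containing $[y-L,y]$ |
|---|---|---|
| $[p_0,\,p_{\sigma-1})$ | $p_\sigma-p_{\sigma-1}$ | $[e,\,p_{\sigma-1})$ |
| $[p_{\sigma-1},\,2p_0)$ | $p_0$ | $[p_0,\,2p_0)$ |
| $[2p_0,\,2p_0+d)$ | $p_1$ | $[p_1,\,2p_1)$ |

Let $h$ be the permutation of this shift. For $0\le k<\sigma$ put $a_k=w[y-e-kd]$, so that $h(a_k)=w[y-kd]$. The induction hypothesis gives
$$g(a_k)=a_{k-1}\quad(1\le k<\sigma),\qquad\qquad g(h(a_k))=h(a_{k-1})\quad(2\le k<\sigma).$$
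Thus $gh$ and $hg$ agree on $a_2,\dots,a_{\sigma-1}$.

They also agree on $a_1$. This is clear if $a_1$ is in that list. If it is not, then the $\sigma-2$ listed letters are distinct: applying $g^{i-1}$ to an equality $a_i=a_j$ with $i<j$ would give $a_1=a_{j-i+1}$. So the even permutation $(gh)^{-1}hg$ moves at most two letters, and is therefore the identity.

We conclude that
$$w[y]=h(a_0)=hg(a_1)=gh(a_1)=g(w[y-d]),$$
which is $(*)$.

The count follows by the charging argument of §4, since no square starts at the last position. ∎
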